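\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sh}[1]{[\![\,#1\,]\!]}
\newcommand{\cP}{{\cal P}}
\newcommand{\cD}{{\cal D}}
\begin{document}

\begin{center}
{\large\bf Polymerized Membranes Beyond Self-Consistent Screening:\\
Exact Exponents at Order $1/d^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

The self-consistent screening approximation (SCSA) gives the exponent $\eta$ of
a flat $D$-dimensional membrane exactly to first order in the inverse
codimension $1/d_c$. The second order has been known only for $D=2$ and as a
truncated series in $4-D$. We reduce it to four integrals over the shape of a
triangle and evaluate them in closed form for $D=3$. The result is
$\eta=5.1876/d_c-46.998/d_c^2+\dots$, where the SCSA has $-39.470$ for the
second coefficient. For $D=2$ phantom membranes in $d$ dimensions, the known
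flat phase exponent and the standard flow near the lower critical dimension
give both crumpling exponents to order $1/d^2$. In particular
$\eta_{cr}=2/d+(145-68\zeta_3)/(27d^2)+\dots$, with $\zeta_3=1.20205\dots$
The SCSA formula $D_{lc}=2d/(d+1)$ fails at this order.

\bigskip\bigskip

Suspended graphene$^{1}$ and the skeleton of red blood cells$^{2}$ are elastic
sheets which remain extended in spite of large thermal undulations. Bending
such a sheet in two directions at once stretches it, and this coupling makes
the rigidity grow at long wavelength$^{3,4}$, $\kappa_R(q)\sim q^{-\eta}$. For a
$D$-dimensional membrane in $d=D+d_c$ dimensions, $\eta$ also fixes the
roughness exponent $\zeta=(4-D-\eta)/2$ and the softening of the elastic
moduli, $\eta_u=4-D-2\eta$.

\bigskip

Le Doussal and Radzihovsky$^{5}$ determined $\eta$ from a self-consistent
screening approximation, which is exact to first order in $\epsilon=4-D$, to
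first order in $1/d_c$, and at $d_c=0$. It gives $\eta=0.821$ for $D=2$,
$d_c=1$. Since then the $\epsilon$ expansion has reached two$^{6}$, three$^{7}$
and four loops$^{8}$. A numerical solution of the self-consistent equations
with the next set of graphs gives$^{9,10}$ $0.789$, and the nonperturbative
renormalization group gives$^{11}$ $0.849$.

\bigskip

Less is known exactly about the other controlled expansion,
$\eta=\eta_1/d_c+\eta_2/d_c^2+\dots$ Saykin, Gornyi, Kachorovskii and
Burmistrov$^{12}$ found for $D=2$
\[
\eta_1=2,\qquad \eta_2=(73-68\zeta_3)/27 . \tag{1}
\]
In that dimension the stress has one independent component. For $D>2$ it is a
genuine tensor, and a recent review$^{13}$ notes that no second order result is
available for general $D$. To our knowledge the large $d$ exponents of the
crumpling transition$^{14-16}$ are known only to first order.

\bigskip

In this Letter we compute $\eta_2$ exactly for $D=3$, the only other integer
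dimension with power law anomalous elasticity. We use the skeleton method of
Vasil'ev, Pis'mak and Honkonen$^{17}$, with the graphs identified in
Refs.~9 and 12. The new step is to write every graph in terms of one triangle
of momenta. In a helicity basis the three-dimensional amplitudes are then
rational functions of its sides, and the remaining integrals can be done
analytically. We then turn to $D=2$ and carry the crumpling exponents and the
lower critical dimension one order further. All these are large $d$ results.
We do not obtain a better number for $D=2$, $d_c=1$.

\bigskip

We start from the flat phase energy of Ref.~5, with positive shear and bulk
moduli, in units $\kappa=T=1$. After the phonons are integrated out, the
quartic interaction of the $d_c$ height fields ${\bf h}$ is decoupled by a
symmetric transverse stress field $s_{\alpha\beta}$:
\[
F=\int d^Dx\Big[\tfrac12(\nabla^2{\bf h})^2
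+\tfrac i2 s_{\alpha\beta}\,\partial_\alpha{\bf h}\cdot\partial_\beta{\bf h}\Big]
+F_0[s] . \tag{2}
\]
The quadratic term $F_0$ contains the bare inverse moduli and is negligible at
long wavelength. Since $s$ is transverse, vertex subgraphs converge$^{5}$, and
only the propagators $G$ of ${\bf h}$ and $\cD$ of $s$ need to be dressed. Each
$s$ line costs $1/d_c$ and each closed ${\bf h}$ loop gains $d_c$. Expanding
$(k^4+ik\cdot s\cdot k)^{-1}$ and $(d_c/2){\rm Tr}\ln(k^4+ik\cdot s\cdot k)$
gives, in the scaling limit and to the order needed,
\[
G^{-1}=\Sigma_1-\Sigma_2+d_c\Sigma_3,\qquad
\cD^{-1}=\frac{d_c}2\,(\Pi_1-\Pi_2+d_c\Pi_3). \tag{3}
\]
The one-loop graphs $\Sigma_1,\Pi_1$ define the SCSA. In $\Sigma_2$ two $s$
lines cross, and in $\Pi_2$ an $s$ line joins the two arms of the bubble. In
$\Sigma_3$ three $s$ lines tie the open ${\bf h}$ line to a closed triangle,
and in $\Pi_3$ two $s$ lines join two triangles. All signs and symmetry factors
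are displayed in (3).

At leading order $\Pi_1=q^{D-4}S/J$ on transverse tensors, where
$S_{\alpha\beta\gamma\delta}=\delta_{\alpha\beta}\delta_{\gamma\delta}
+\delta_{\alpha\gamma}\delta_{\beta\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma}$.
Hence $\cD=Jq^{4-D}\cP/d_c$, with
\[
A\cdot\cP\cdot B={\rm tr}AB-\frac{{\rm tr}A\,{\rm tr}B}{D+1},\quad
J=\frac{4(4\pi)^{D/2}\Gamma(D)}{\Gamma(2-\frac D2)\Gamma(\frac D2)^2},\quad
\eta_1=\frac{D-1}{D+2}\,\Omega J . \tag{4}
\]
Here $A,B$ are transverse, and $\Omega$ is the area of the unit sphere divided
by $(2\pi)^D$. For vectors we write $\cP(a,b)=aa\cdot\cP\cdot bb$.

\bigskip

We now insert $G\propto k^{\eta-4}$ and $\cD\propto q^{\eta_u}$ in (3). The
one-loop terms give the SCSA equation, Eq.~(7) of Ref.~5, whose expansion is
$d_c=(\eta_1/\eta)(1+\varphi\eta+\dots)$ with
\[
\varphi=\psi(D)+\psi(2-\tfrac D2)-\psi(\tfrac D2)-\psi(1)
-\frac32+\frac1D+\frac1{D+2} . \tag{5}
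\]
The other graphs enter in two ways. First, at large internal momentum $q$ both
$\Sigma_2$ and $\Sigma_3$ behave as $k^4\int dq\,q^{-1-\eta}$. Only their poles
$1/\eta$ matter at this order. The residues are the coefficients of
$k^4\ln(1/k)$ computed with $\eta=0$, which we call $\eta_1^2c_1/d_c^2$ for
$\Sigma_2$ and $\eta_1^2c_3/d_c^2$ for $d_c\Sigma_3$. Second, $\Sigma_1$ depends
on $\cD$ only through ${\rm tr}(S\cD)$. Since $S\cD$ is proportional to the
identity on the $D(D-1)/2$ transverse components, $\Pi_2$ and $\Pi_3$ change
$\Sigma_1$ by the relative amount
\[
\frac{d_c}{D(D-1)}\,{\rm tr}\,\cD(\Pi_2-d_c\Pi_3)\equiv\frac{\eta_1}{d_c}(c_2-c_4).
\]
Adding these contributions in the equation for $G^{-1}$ gives
\[
\eta_2=\eta_1^2\,(\varphi+\Delta),\qquad \Delta(D)=-c_1+c_2+c_3-c_4 . \tag{6}
\]
The SCSA amounts to setting $\Delta=0$.

\bigskip

Consider a triangle in momentum space with vertices $x_i$, opposite sides
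$q_i$, heights $\ell_i$ and inward unit normals $n_i$. Let
$N_i=\ell_i^2n_in_i$, and let $\cP_i$ be the tensor (4) for side $i$. For a
point $x$, let $\rho_i=|x-x_i|^2$ and let $w_i$ be the perpendicular from the
line of side $i$ to $x$. With $\int_x=\int d^Dx/(2\pi)^D$, the closed triangle
and the inner loop of $\Pi_2$ are
\[
T=\int_x\frac{w_1w_1\otimes w_2w_2\otimes w_3w_3}{(\rho_1\rho_2\rho_3)^2},\qquad
V=\ell_3^2\int_x\frac{\cP(n_3,w_3)\,\cP(b_1,b_2)}{\rho_1^2\rho_2^2\rho_3^{D-2}},
\tag{7}
\]
where $b_1,b_2$ are the perpendiculars from the line $(x_3x)$ to $x_1,x_2$.
Denote by $\int_\triangle$ the integral $\int d^Dq_1/(2\pi)^D$ at $q_3=1$.
Averaging the self-energies over the direction of $k$, we have
\begin{align*}
\eta_1^2c_1&=\frac{\Omega J^2}{D(D+2)}\int_\triangle (q_1q_2)^{-D}\,
S\cdot\cP_1\cP_2\cdot(N_1\otimes N_2),\\
\eta_1c_2&=\frac{J^2}{D(D-1)}\int_\triangle (q_1q_2)^{-4}\,V,\\
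\eta_1^2c_3&=\frac{\Omega J^3}{D(D+2)}\int_\triangle (q_1q_2)^{-D}\,
(S\otimes N_3)\cdot\cP_1\cP_2\cP_3\cdot T,\\
\eta_1c_4&=\frac{J^3}{D(D-1)}\int_\triangle (q_1q_2)^{4-D}\,
T\cdot\cP_1\cP_2\cP_3\cdot T . \tag{8}
\end{align*}
In $c_2$ we used scale invariance to fix the internal $s$ momentum $q_3$ rather
than the external one, $x-x_3$. The Jacobian $(q_3^2/\rho_3)^{D/2}$ makes all
exponents in $V$ integers for $D=3$. Equations (6)--(8) hold for $2\le D<4$,
where the integrals converge.

\bigskip

We now set $D=3$, so that $J=256$, $\eta_1=256/(5\pi^2)$ and $\varphi=-22/15$.
We scale the perimeter to 1 and define
\[
u_i=1-2q_i,\quad U=u_1u_2u_3,\quad p=\sum_{i<j}u_iu_j,\quad Q=p-U=8q_1q_2q_3 .
\]
When side 3 is singled out we also use
\[
u=u_3,\quad v=1-u,\quad m=u_1u_2,\quad K=u+m=4q_1q_2,\quad
t=\frac mu=\tan^2\frac\theta2,
\]
where $\theta$ is the angle at $x_3$. Heron's formula gives
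$\ell_i^2=U/(4q_i^2)$ and $\sin^2\theta=4U/K^2$.

All inner integrals follow from one formula. Introduce Schwinger parameters
$\alpha_i$ for the $\rho_i$. The integral over $x$ is then Gaussian, with
variance $1/(2\sum\alpha)$, and $w_i$ has mean $\ell_in_i\alpha_i/\sum\alpha$.
Each Wick contraction leaves a scalar triangle in a shifted dimension, which is
a single integral over three Bessel functions$^{18}$. For $D=3$ their indices
are half-integers. For $R$ vectors $e_a$, each transverse to a side $i(a)$, and
with $\nu=\sum\nu_i$, this gives
\begin{multline*}
\int_x\frac{\prod_a e_a\cdot w_{i(a)}}{\prod_i\rho_i^{\nu_i}}
=\frac{2^{-2-R}}{\Gamma(3+R-\nu)\prod_i\Gamma(\nu_i)}
\sum\ \prod_{\rm pairs}e_a\cdot e_b\prod_{\rm unpaired}\ell_i\,n_i\cdot e_a\\
\times\int_0^\infty dr\,r^{R-k-1}e^{-r}\prod_i f_{1+k+j_i+\nu_i-\nu}(q_i).
\tag{9}
\end{multline*}
The sum runs over all partial pairings, with $k$ pairs and $j_i$ unpaired
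vectors on side $i$. The functions are
\[
f_1=q+\frac1r,\quad f_0=1,\quad f_{-1}=\frac1q,\quad
f_{-2}=\frac{1+qr}{q^3r},\quad f_{-3}=\frac{3+3qr+q^2r^2}{q^5r^2}.
\]
For $T$ the prefactor is $1/512$ and the radial integrals are
\[
\begin{array}{c|cccccc}
j_1j_2j_3&222&022&112&200&110&000\\ \hline
\int dr&\dfrac{120}{q_1q_2q_3}&\dfrac{6+24q_1}{q_1^3}&\dfrac{24}{q_1q_2}
&\dfrac{2+6q_1}{q_2q_3}&\dfrac6{q_3}&2\rule{0pt}{22pt}
\end{array}
\]

\bigskip

Let $\hat z$ be normal to the triangle and $e_i^\pm=n_i\pm i\hat z$. A
transverse tensor has three components, $A_\pm=A(e^\pm,e^\pm)$ and
$A_0=A(e^+,e^-)={\rm tr}A$. The interaction is diagonal in this basis,
$A\cdot\cP\cdot B=\frac14\sum_\lambda A_\lambda B_\lambda^*$. For the rescaled
vectors $2q_ie_i^\pm$, an unpaired factor in (9) is $\sqrt U$. A pair on sides
1 and 2 gives $-2u_3$ for equal signs and $2u_1u_2$ for opposite signs. A pair
on side $i$ gives $0$ or $8q_i^2$ respectively. Writing
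$T_{\lambda_1\lambda_2\lambda_3}=a_{\lambda_1\lambda_2\lambda_3}/(16Q^3)$, we
have for instance
\begin{multline*}
4a_{+++}=120U^3-192U^2\sum_i u_iq_i+16U\sum_i u_i^2q_i(1+3q_i)\\
+192U\sum_{i<j}u_iu_jq_iq_j-16UQ .
\end{multline*}
After using $\sum u_i=1$, the six independent amplitudes are
\begin{align*}
a_{000}&=3p^3-2pU+7U^2,\\
a_{+++}&=2U\,[3Q(3p-5U)-p+2U],\\
a_{++-}&=2U(U-Qu),\\
a_{+-0}&=3pm^2+5U^2,\\
a_{00+}&=-U(3p-8U-4Qu+3pu^2),\\
a_{++0}&=3pQ(p-3U)-2pU+7U^2-2Q(2p-3U)m+(p+2U)m^2 . \tag{10}
\end{align*}
The others follow by permuting the sides or reversing all signs. The sum of
the 27 squares, needed for $c_4$, is
\begin{align*}
W={}&U^2(144Q^2-324QU+297U^2)\\
&+U(-180Q^4-138Q^3U+18Q^2U^2+54QU^3+270U^4)\\
&+63Q^6+90Q^5U+981Q^4U^2-36Q^3U^3\\
&+1071Q^2U^4+342QU^5+81U^6 . \tag{11}
\end{align*}
On sides 1 and 2, the components $++$, $+-$, $+0$, $00$ of $K^2S/8$ are $u^2$,
$m^2$, $-um$, $u^2+um+m^2$. All components of $n_in_i$ equal 1. The contraction
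in $c_1$ is therefore $\frac38(1+3\cos^2\theta)\ell_1^2\ell_2^2$. That in $c_3$
involves $\sum_\lambda S_{\lambda_1\lambda_2}a_{\lambda_1\lambda_2\lambda_3}=8u^5Z/K^2$,
where
\begin{align*}
Z={}&9t^5+(18+30v-54v^2)t^4+(-18+24v+75v^2-90v^3)t^3\\
&+(27-24v+87v^2-99v^3)t^2+(-18v+39v^2-27v^3)t+9v^3 . \tag{12}
\end{align*}

For $V$, let $z$ be the height of $x$ above the triangle. Then
\[
\cP(n_3,w_3)=\tfrac34w_3^2-z^2,\qquad
\rho_3^2\,\cP(b_1,b_2)=q_1^2q_2^2\big(\tfrac34w_1^2w_2^2-\rho_3z^2\sin^2\theta\big).
\]
Equation (9) gives the three integrals required:
\begin{align*}
\int_x\frac{w_1^2w_2^2w_3^2}{\rho_1^2\rho_2^2\rho_3^3}
&=\frac{u^4}{4K^5v^3}\big[3t^4+(6+10v)t^3+(5+32v-9v^2)t^2\\
&\hspace{5.5em}+v(6+13v-3v^2)t+3v^3\big],\\
\int_x\frac{w_1^2w_2^2z^2}{\rho_1^2\rho_2^2\rho_3^3}
&=\frac{u^2(3t^2+7v^2t+3v^3)}{8K^3v^3},\\
\int_x\frac{z^2(3w_3^2-4z^2)}{(\rho_1\rho_2\rho_3)^2}
&=\frac{3U(3+u+K)}{2K^3v^2}. \tag{13}
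\end{align*}
They combine into $V=3\ell_3^2q_1^2q_2^2u^4Y/(64K^5v^3)$, with
\begin{align*}
Y={}&3t^4+(6-2v+18v^2)t^3+(9-64v+9v^2-6v^3)t^2\\
&+v(18+25v-21v^2)t+3v^3 . \tag{14}
\end{align*}

\bigskip

It remains to integrate over shapes. Put $q_1/q_3=\omega+\xi$ and
$q_2/q_3=\omega+1-\xi$, so that $v=1/(1+\omega)$ and
$t=\xi(1-\xi)/[\omega(1+\omega)]$. Define
$\sh{g}=\int_0^\infty d\omega\int_0^1d\xi\,g$. If powers of $q_3$ are restored
to make an integrand $g$ homogeneous of degree $-3$, then
$\int_\triangle g=\sh{Qg}/(16\pi^2)$, with the right side evaluated at unit
perimeter. Equations (8) become
\begin{align*}
c_1&=10\,\sh{t^2(1-t+t^2)/(1+t)^6},&
c_2&=\tfrac58\,\sh{tY/(1+t)^6},\\
c_3&=\tfrac5{12}\,\sh{tZ/(1+t)^7},&
c_4&=\tfrac5{192}\,\sh{W/Q^4}. \tag{15}
\end{align*}
A Mellin transform in $t$ turns the $\xi$ and $\omega$ integrals into Beta
functions. What is left always has the form
\[
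\langle g\rangle=\int_{{\rm Re}\,y=3/4}\frac{dy}{2\pi i}\,
\frac{\pi^2}{\sin^2\pi y}\,g(y)
\]
with $g$ rational. It is evaluated by partial fractions, using
$\langle1/(y+\alpha)\rangle=\psi'(1+\alpha)$ for $\alpha\ge-\frac12$, and
$\langle y^n\rangle=1,\frac12,\frac16,0,-\frac1{30},0$ for $n=0,\dots,5$. In
terms of rising factorials $(y)_n$,
\[
\sh{v^jt^n/(1+t)^l}=\frac1{(l-1)!}
\big\langle y^2(1-y)_{n-1}(1+y)_{l-n-1}\,\mu_j\big\rangle , \tag{16}
\]
where $1/\mu_j=2(4y^2-1)$, $2y(2y+1)$, $(y+1)(2y+1)$, $(y+1)(y+2)$ for
$j=0,1,2,3$. This yields
\begin{align*}
12c_1&=\Big\langle\frac{y^2(1-y^2)(8+3y^2)}{2(4y^2-1)}\Big\rangle=\frac{23}{15},\\
192c_2&=\Big\langle\frac{3y^2(y^4+5y^2-30y+24)}{4y^2-1}
+\frac{y(1-y)(74y^3+125y^2+264y-80)}{2y+1}\\
&\qquad+y^2(18y^2+81y-39)\Big\rangle=\frac{525\pi^2}{16}-\frac{4549}{15},\\
1728c_3&=\Big\langle\frac{27y^2(y^5-10y^3+30y^2-51y+30)}{4y^2-1}
+27y^2(y^3-10y^2+83y-34)\\
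&\qquad+\frac{y(1-y)(81y^4-567y^3+1800y^2+1008y+144)}{2y+1}\Big\rangle\\
&=\frac{4422}5-\frac{39015\pi^2}{512}. \tag{17}
\end{align*}

For $c_4$ we need the moments $M_{nj}=\sh{(U/Q)^nQ^j}$, where
$U/Q=\omega t/(1+t)$ and $Q=\omega(1+t)/(1+\omega)^2$. For $n\le j$ they are
finite sums of products of Beta functions. For $l=n-j\ge1$ the same transform,
with $y$ shifted by $n-1$, gives
\[
M_{nj}=\Big\langle\frac{(y)_{l-1}\,(1-y)_{j+1}\,[(y)_{l+j}]^2}
{(l-1)!\,(y)_{l+3j-1}\,(2y+l+2j-3)_{l+3}}\Big\rangle . \tag{18}
\]
The fifteen moments which occur in (11) are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
n&j=0&j=1&j=2\\ \hline
0&&&\frac{331}{900}\\
1&&\frac1{12}&\frac7{450}\\
2&\frac{3\pi^2}{128}-\frac5{24}&\frac{215}{72}-\frac{29\pi^2}{96}&\frac1{900}\\
3&\frac7{40}-\frac{9\pi^2}{512}&\frac{107\pi^2}{128}-\frac{33}4
 &\frac{221\pi^2}{96}-\frac{40897}{1800}\\
4&\frac{15\pi^2}{1024}-\frac{13}{90}&\frac{469}{30}-\frac{811\pi^2}{512}
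 &\frac{229237}{1800}-\frac{4955\pi^2}{384}\\
5&&\frac{3905\pi^2}{1536}-\frac{3011}{120}
 &\frac{66065\pi^2}{1536}-\frac{95513}{225}\\
6&&&\frac{1963579}{1800}-\frac{339545\pi^2}{3072}
\end{array}
\]
Since $0\le U/Q\le\frac18$, the ratio of successive entries in a column must
increase and stay below $\frac18$. It does, which is a sharp test because the
two terms of an entry cancel to as many as ten digits. Summing,
\[
\frac{192}5c_4=\frac{22135553}{300}-\frac{956761\pi^2}{128}. \tag{19}
\]

\bigskip

Thus $c_1=0.12778$, $c_2=0.10719$, $c_3=0.07658$, $c_4=0.33570$, and
\[
\Delta(3)=\frac{19147685\pi^2}{98304}-\frac{4429865}{2304}=-0.279716\dots
\tag{20}
\]
Inserting this in (6) gives our main result. For $D=3$,
\begin{align*}
\eta&=\frac{256}{5\pi^2d_c}
+\Big(\frac{256}{5\pi^2d_c}\Big)^2
\Big[\frac{19147685\pi^2}{98304}-\frac{22166221}{11520}\Big]+O(d_c^{-3})\\
&=\frac{5.1876}{d_c}-\frac{46.998}{d_c^2}+O(d_c^{-3}). \tag{21}
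\end{align*}
The SCSA coefficient is $\eta_1^2\varphi=-39.470$. The largest of the terms it
misses is $c_4$, the screening of the interaction by pairs of stress
fluctuations.

\bigskip

The general formulas can be tested against earlier work. Let $X[f]$ be the
$D$-dimensional angular average of
$\int_0^\infty q\,dq\,f\sin^4\theta/(1+q^2-2q\cos\theta)^2$. For $D=2$,
$c_1=\frac89X[1+2\cos^2\theta]=\frac7{12}$, which is the value $4c_1=7/3$ of
the crossed graph in Ref.~12. As $D\to4$ one has $\eta_1\simeq12\epsilon$,
while $c_3$ and $c_4$ are $O(\epsilon)$ and $\Pi_2$ is dominated by its overall
pole $1/\epsilon$. We find
\[
c_1=\tfrac1{150}X[8+32\cos^2\theta]=\tfrac{17}{360},\qquad
c_2=\tfrac8{75}X[17\cos^2\theta-2]=\tfrac4{45}.
\]
Hence $\Delta(4)=1/24$, and $\eta$ should exceed its SCSA value by
$6\epsilon^2/d_c^2$. This is exactly so: the two-loop term$^{6,7}$ is
$-6d_c(d_c+29)\epsilon^2/(d_c+24)^3$, and the SCSA has 30 in place of 29.
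Finally, the three-loop series$^{7}$ implies
$\Delta=1/24-0.499\epsilon+O(\epsilon^2)$, and (1) gives $\Delta(2)=-0.331$.
The parabola in $\epsilon$ fixed by these data has the value $-0.30$ at $D=3$,
close to (20).

\bigskip

We next consider the crumpling transition of phantom membranes, where the
radius of gyration scales as $R_G\sim L^\nu$ with $\nu=(4-D-\eta_{cr})/2$. For
large $d$ and $D$ near 2, its fixed point lies close to that of the flat
phase$^{14,15,19}$. We use this to avoid computing new graphs. The argument
assumes the standard renormalization group description of these references: a
single coupling runs between the two fixed points, and its flow is regular at
$D=2$ order by order in $1/d$.

Choose as coupling $g=-2\,d\ln(R_G/L)/d\ln L$. In the flat phase $g$ is
proportional to the mean square tilt per logarithmic shell, $q^{D+2}G(q)$ with
$q=1/L$. It therefore decays as $L^{-\delta}$, where $\delta=D-2+\eta$ contains
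the exact flat phase exponent. At $d=\infty$ one has
$g\propto L^{2-D}(L/R_G)^2$, and the flow is exactly quadratic. So
\[
\frac{dg}{d\ln L}=-\delta\,g+g^2\,[1+b(g,D,d)],\qquad b=O(1/d). \tag{22}
\]
The transition is at $g^*=\delta/(1+b)$. There $\nu=1-g^*/2$, and the slope of
(22) is the inverse of the correlation length exponent $\nu_\xi$. This gives
\[
\eta_{cr}=\eta-\delta\,\frac b{1+b},\qquad
\frac1{\nu_\xi}=\delta+g^{*2}\,\partial_gb . \tag{23}
\]
At $D=2$, $\delta$ is itself of order $1/d$, so $b$ is needed only to leading
order. It is fixed by the known coefficient $\eta_{cr,1}$ of $1/d$ in
$\eta_{cr}$. From Eq.~(12) of Ref.~5 (see also Ref.~16),
\[
\frac{\eta_{cr,1}}{\eta_1}=\frac{(D+1)(4-D)^2(2D-3)}{4(5-D)(D-1)^2}
=1-\frac{D-2}3+O\big((D-2)^2\big).
\]
Comparison with (23) shows that $b=2/(3d)+O(d^{-2})$ at $D=2$, $g=g^*$. Hence
$\eta_{cr}=\eta\,[1-2/(3d)]+O(d^{-3})$ and $1/\nu_\xi=\eta+O(d^{-3})$. Using
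(1) with $d_c=d-2$, we obtain
\begin{align*}
\eta_{cr}=2(1-\nu)&=\frac2d+\frac{145-68\zeta_3}{27d^2}+O(d^{-3}),\\
\frac1{\nu_\xi}&=\frac2d+\frac{181-68\zeta_3}{27d^2}+O(d^{-3}). \tag{24}
\end{align*}
The second coefficients are $2.343$ and $3.676$. As a test, the same steps with
the SCSA input $\eta_2=1$ give $11/3$ for the first of them. This is precisely
the coefficient that follows from the separate SCSA equation for the
transition$^{5}$, which at $D=2$ reads
\[
d=\frac{24(1-\eta_{cr})^2(1+2\eta_{cr})}{\eta_{cr}(3-2\eta_{cr})(4-\eta_{cr})}.
\]

\bigskip

The two fixed points merge at $\delta=0$, which is the lower critical dimension
of both$^{15}$. From (4), $\eta_1=2+\frac72(D-2)+\dots$ Solving
$2-D=\eta(D,d-D)$ then gives $D_{lc}=2-2/d+(3-\eta_2)/d^2$ to this order, that
is
\[
D_{lc}=2-\frac2d+\frac{8+68\zeta_3}{27d^2}+O(d^{-3}). \tag{25}
\]
The last coefficient is $3.324$, whereas the SCSA formula $2d/(d+1)$ has 2.

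\bigskip

In conclusion, the flat phase exponent is now known exactly through order
$1/d_c^2$ for $D=3$ as well as for $D=2$. For noninteger $D$ it is given by the
integrals (8), which we have not evaluated in closed form. For $D=2$, the flow
(22) gives the crumpling exponents and the lower critical dimension to the same
order. Equations (21), (24) and (25) are constraints which any successor of the
SCSA should satisfy.

\bigskip

\begin{center}{\large\bf References}\end{center}

\begin{enumerate}
\item G. L\'opez-Pol\'in et al., Nature Physics {\bf 11}, 26 (2015).
\item C.F. Schmidt et al., Science {\bf 259}, 952 (1993).
\item D.R. Nelson and L. Peliti, J. Phys. (Paris) {\bf 48}, 1085 (1987).
\item J.A. Aronovitz and T.C. Lubensky, Phys. Rev. Lett. {\bf 60}, 2634 (1988).
\item P. Le Doussal and L. Radzihovsky, Phys. Rev. Lett. {\bf 69}, 1209 (1992),
arXiv:cond-mat/9208023.
\item O. Coquand, D. Mouhanna and S. Teber, Phys. Rev. E {\bf 101}, 062104
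(2020); see also A. Mauri and M.I. Katsnelson, Nucl. Phys. B {\bf 956}, 115040
(2020).
\item S. Metayer, D. Mouhanna and S. Teber, Phys. Rev. E {\bf 105}, L012603
(2022).
\item A. Pikelner, EPL {\bf 138}, 17002 (2022); S. Metayer, EPL {\bf 148},
67001 (2024).
\item D. Gazit, Phys. Rev. E {\bf 80}, 041117 (2009).
\item S. Metayer, arXiv:2612.07438 (2026).
\item J.-P. Kownacki and D. Mouhanna, Phys. Rev. E {\bf 79}, 040101(R) (2009).
\item D.R. Saykin, I.V. Gornyi, V.Yu. Kachorovskii and I.S. Burmistrov, Ann.
Phys. (N.Y.) {\bf 414}, 168108 (2020).
\item S. Metayer and S. Teber, J. Stat. Mech. (2025) 092001, arXiv:2412.18490,
Sec.~6.3.
\item F. David and E. Guitter, Europhys. Lett. {\bf 5}, 709 (1988).
\item J.A. Aronovitz, L. Golubovi\'c and T.C. Lubensky, J. Phys. (Paris)
{\bf 50}, 609 (1989).
\item M. Paczuski and M. Kardar, Phys. Rev. A {\bf 39}, 6086 (1989).
\item A.N. Vasil'ev, Yu.M. Pis'mak and J.R. Honkonen, Theor. Math. Phys.
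{\bf 47}, 465 (1981).
\item A. Bzowski, P. McFadden and K. Skenderis, JHEP 03 (2014) 111. We use the
identity, valid in dimension $D'$ with $\nu=\sum\nu_i$ and
$\beta_i=D'/2-\nu+\nu_i$,
\[
\int_x\prod_i\rho_i^{-\nu_i}
=\frac{2^{4-D'/2}(4\pi)^{-D'/2}}{\Gamma(D'-\nu)\prod_i\Gamma(\nu_i)}
\int_0^\infty dr\,r^{D'/2-1}\prod_iq_i^{\beta_i}K_{\beta_i}(q_ir).
\]
\item I.V. Gornyi, V.Yu. Kachorovskii and A.D. Mirlin, Phys. Rev. B {\bf 92},
155428 (2015).
\end{enumerate}

\end{document}
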